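\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Sec}{\mathcal{Z}}
\newcommand{\St}{\mathcal{P}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[The cohomology of Besse orbifolds]{Simply connected orbifolds with all geodesics closed have singly generated cohomology unless $\pi_2=\Z_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
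Amann, Lange and Radeschi showed that odd-dimensional orbifolds with all geodesics closed are finite quotients of spheres. They conjectured that in even dimensions the simply connected ones have singly generated integral cohomology. We prove this apart from one possible exception, in which the dimension is divisible by four, the second homotopy group is $\Z_2$, and some local group contains $\Z_2\times\Z_2$. As a consequence, in every dimension not divisible by four an orbifold with all geodesics closed is the quotient of a topological sphere by a compact group of dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

A connected Riemannian manifold or orbifold is called \emph{Besse} if all of its geodesics are closed. For manifolds this condition leaves little room for topology \cite{Besse}. The models are the compact rank one symmetric spaces (CROSSes), and cohomology cannot tell any other simply connected example from them \cite{Bott,Sam,McC}:

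\begin{thm}[Bott--Samelson--McCleary]\label{T:BSM}
A simply connected Besse manifold has the integral cohomology ring of a CROSS.
\end{thm}

Among orbifolds there are further examples, namely the weighted complex and quaternionic projective spaces \cite{GUW,ALR}. Their orbifold cohomology rings are of the form $\Z[u]/(l u^{m+1})$ with $\deg u\in\{2,4\}$, see \cite{Holm} and \cite[Section 8]{ALR}. Besse $2$-orbifolds were studied by Lange \cite{La}. In higher dimensions, the main theorem of Amann, Lange and Radeschi \cite{ALR} says that an \emph{odd-dimensional} Besse orbifold is a finite quotient of a Besse manifold homeomorphic to a sphere. For simply connected Besse orbifolds of \emph{even} dimension they determined the rational cohomology, and they conjectured that the integral cohomology ring is singly generated \cite[Conjectures 1.2 and 8.1]{ALR}. We are not aware of later progress on this conjecture.

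Our main result applies in all dimensions.

\begin{maintheorem}\label{T:A}
Let $\Orb$ be a simply connected Besse orbifold of dimension $n\geq2$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Orb$ is a manifold, with the integral cohomology ring of a CROSS.
\item $\Orb$ is not a manifold, $n=km$ with $k\in\{2,4\}$, and
\[
H^*_\orb(\Orb;\Z)\cong\Z[u]/(l u^{m+1}),\qquad \deg u=k,\quad l\geq2 .
\]
Every local group has order dividing $l$ and $k$-periodic cohomology.
\item $n=4m$, $\pi_2^\orb(\Orb)\cong\Z_2$, some local group contains $\Z_2\times\Z_2$, and
\[
H^*_\orb(\Orb;\Z[\tfrac12])\cong\Z[\tfrac12][u]/(l u^{m+1}),\qquad \deg u=4,\quad l\geq 1 .
\]
\end{enumerate}
\end{maintheorem}

Thus the cohomology is always singly generated after inverting $2$. It is singly generated over $\Z$ if $n\equiv2\pmod4$, and also in any dimension if no local group contains $\Z_2\times\Z_2$. The last condition holds, for example, if the singularities are isolated, or if the local groups are cyclic or of odd order. We do not know whether case (iii) occurs, so the conjecture is not settled completely; see Section \ref{S:question}.

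As a consequence, the description of Besse orbifolds as quotients of spheres extends to half of the even dimensions.

\begin{maintheorem}\label{T:B}
Let $\Orb$ be a Besse orbifold whose dimension $n\geq 2$ is not divisible by $4$. Then $\Orb$ is isometric to $\Sigma/G$, where $\Sigma$ is a Riemannian manifold homeomorphic to a sphere and $G$ is a compact Lie group of dimension at most one, acting isometrically with finite isotropy groups. If $n$ is odd, then $G$ is finite.
\end{maintheorem}

For odd $n$ this is the theorem of \cite{ALR}. For even $n$, the weighted complex projective spaces show that finite groups do not suffice.

Most of Theorem \ref{T:A} follows from a statement about the loop space of the classifying space $B\Orb$, in which no metric appears.

\begin{maintheorem}\label{T:C}
Let $\Orb$ be a compact, simply connected orbifold of dimension $n\geq2$. Suppose that for each prime $p$ the numbers $\dim H_i(\Omega B\Orb;\F_p)$ are bounded. If $n$ is odd, then $\Orb$ is a manifold homeomorphic to $\Ss^n$. If $n$ is even, then either $H^*_\orb(\Orb;\Z)\cong\Z[u]/(lu^{m+1})$ with $n=m\deg u$ and $l\geq1$, or $\Orb$ has the properties listed in \textup{(iii)}.
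\end{maintheorem}

In Theorem \ref{T:C} the exception cannot be removed. It occurs in every dimension $4m$, by Oliver's almost free actions of $\SOr(3)$ on spheres \cite{Ol}.

\subsection{Outline of the proof, and its sources}

Our starting point is the bound on the Betti numbers of $\Omega B\Orb$ from \cite{ALR}, which is recalled in Section \ref{S:prelim}. As in \cite{McC} and \cite{ALR}, we feed it into Browder's theory of differential Hopf algebras. In even dimensions the loop space has a rational class of odd degree, and the bound no longer excludes torsion. It does, however, force a gap in the homology (Section \ref{S:series}).

In Section \ref{S:torsion} we use the gap to show that torsion only appears when $\pi_2=\Z_2$. The model for this step is Browder's classification of the finite $H$-spaces that are rational homology spheres \cite{Br3}. Our loop spaces are not finite, and we argue directly with a secondary operation of the kind introduced by Zabrodsky \cite{Za}.

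In Section \ref{S:ring} we compute $H^*_\orb(\Orb)$ up to degree $2n$, and obtain the higher degrees from a periodicity of the local groups. Restricting characteristic classes to local groups is a method of Lytchak and Wilking \cite{LW}. Section \ref{S:singular} uses the singular set to bound $\deg u$ and to find the subgroup $\Z_2\times\Z_2$. The theorems are assembled in Section \ref{S:proofs}. Appendix \ref{APP} contains three lemmas on cohomology operations.

\section{Preliminaries}\label{S:prelim}

We write $\Z_p$ for the cyclic group and $\F_p$ for the field of order $p$.

\subsection{Orbifold invariants}

Let $\Orb$ be a compact oriented Riemannian $n$-orbifold. Its oriented frame bundle $F\Orb$ is a compact manifold on which $\SOr(n)$ acts, and the isotropy groups are the local groups of $\Orb$. The orbifold cohomology and homotopy groups are those of the Borel construction $B\Orb=F\Orb\times_{\SOr(n)}E\SOr(n)$. The term ``simply connected'' also refers to $B\Orb$. This space has finite type, and it has the rational cohomology of the underlying space $|\Orb|$.

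By \cite{Il}, $F\Orb$ is a finite equivariant CW-complex with cells $\SOr(n)/\Gamma\times D^a$, where $a\leq n$ and $\Gamma$ is a local group. Each local group comes with a map $B\Gamma\to B\Orb$. Under this map the Chern classes $c_i(\Orb)\in H^{2i}(B\Orb;\Z)$ of the complexified tangent bundle restrict to those of the faithful representation of $\Gamma$ on $\mathbb C^n$.

\begin{thm}[{\cite[Corollary 4.7, Theorem 4.8, Proposition 5.1]{ALR}}]\label{T:ALR}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A Besse orbifold $\Orb$ of dimension $n\geq2$ is compact, has finite fundamental group, and its universal cover is Besse. The Betti numbers of $\Omega B\Orb$ over any field are bounded.
\item Let $\Orb$ be a compact simply connected $n$-orbifold, $n\geq 2$, such that $\Omega B\Orb$ has bounded rational Betti numbers. Let $P_0$ be the rational Poincar\'e series of $\Omega B\Orb$. If $n$ is odd, then
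\begin{equation}\label{E:odd}
P_0(t)=\frac1{1-t^N}
\end{equation}
with $N=n-1$. If $n$ is even, then $H^*(|\Orb|;\QQ)\cong\QQ[u]/(u^{m+1})$ with $k=\deg u$ even and $n=km$, and
\begin{equation}\label{E:even}
P_0(t)=\frac{1+t^{k-1}}{1-t^N}
\end{equation}
with $N=n+k-2$.
\end{enumerate}
\end{thm}

\subsection{Bockstein spectral sequences}

Let $Y$ be a connected loop space of finite type. Its mod $p$ homology Bockstein spectral sequence $(B^r,\beta^r)$ is a spectral sequence of Hopf algebras. It starts with $H_*(Y;\F_p)$, and its limit has the same dimensions as $H_*(Y;\QQ)$. The dual is the cohomology Bockstein spectral sequence. We use two theorems of Browder. The first is the following part of his theorem on infinite implications; see also \cite[Chapter 10]{Guide}.

\begin{thm}[{\cite[Theorem 6.1]{Br1}}]\label{T:implications}
Suppose that the image of $\beta^r$ contains a nonzero primitive element of even degree $d$. Then for each $i\geq0$, some page of the homology or cohomology Bockstein spectral sequence contains an element of degree $dp^i$ with nonzero $p$-th power.
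\end{thm}

The second refines the Bockstein spectral sequence to a system of spectral sequences whose pages are biprimitive Hopf algebras \cite[Section 3, in particular Theorem 3.9]{Br2}; see also \cite[Section 6]{ALR}. In a bounded range of degrees only finitely many of these pages have a nonzero differential, so the result can be stated as follows.

\begin{thm}[Browder]\label{T:biprimitive}
For each $D$ there are differential graded $\F_p$-algebras $A_1,\dots,A_e$ of finite type with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In degrees $\leq D$, the algebra $A_1$ has the same dimensions as $H^*(Y;\F_p)$, each $A_{i+1}$ the same as $H(A_i)$, and $H(A_e)$ the same as $H^*(Y;\QQ)$.
\item Each $A_i$ is a tensor product of factors $\Lambda(y)$ and $\F_p[z]/(z^p)$ with zero differential, and of factors $\Lambda(y)\otimes\F_p[z]/(z^p)$ with $dy=z$ or $dz=y$. Here $\deg y$ is odd, and $\deg z$ is even and positive.
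\end{enumerate}
\end{thm}

For both differentials, the homology of a factor of the last kind has the basis $1$, $yz^{p-1}$.

\section{Computing the mod $p$ Poincar\'e series of the loop space}\label{S:series}

In this section and the next, $X$ is a simply connected space of finite type and $Y=\Omega X$. We assume that the mod $p$ Betti numbers of $Y$ are bounded for each prime $p$. We also assume that the rational Poincar\'e series $P_0$ of $Y$ is given by \eqref{E:odd} or \eqref{E:even}, where $N$ and $k$ are positive even integers with $N\geq2k-2$. By Theorem \ref{T:ALR}(b), all this holds for $X=B\Orb$ in Theorem \ref{T:C}.

Fix $p$, let $P_p$ be the mod $p$ Poincar\'e series of $Y$, and set
\[
f_a=1+t^a\quad(a\text{ odd}),\qquad f_b=1+t^b+\dots+t^{(p-1)b}\quad(b>0\text{ even}).
\]
Every series in $1+t\Z[[t]]$ is uniquely a product $\prod_{c\geq1} f_c^{e_c}$ with integer exponents. The exponents with $c\leq D$ only depend on the series modulo $t^{D+1}$. For example, $(1-t^N)^{-1}=\prod_{i\geq0}f_{Np^i}$.

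\begin{prp}\label{P:series}
In case \eqref{E:odd} we have $P_p=P_0$. In case \eqref{E:even} there are $s\geq0$, odd numbers $0<a_0<\dots<a_s=k-1$ and positive even numbers $b_0,\dots,b_{s-1}$ such that $b_i=a_i\pm1$, $a_{i+1}=a_i+(p-1)b_i$, and
\[
P_p=\frac{Q}{1-t^N},\qquad Q=f_{a_0}f_{b_0}\cdots f_{b_{s-1}} .
\]
In particular $\deg Q=k-1$, and so
\begin{equation}\label{E:gap}
H_i(Y;\F_p)=0\qquad\text{for }k\leq i<N .
\end{equation}
\end{prp}

\begin{proof}
By a \emph{move} we mean the replacement of two factors $f_af_b$, with $a$ odd and $b=a\pm1$, by $f_{a+(p-1)b}$. By Theorem \ref{T:biprimitive} the exponents of $P_p$ are nonnegative, and for each $D$ a finite sequence of moves turns $P_p$ into $P_0$ modulo $t^{D+1}$. No move creates a factor with even index. Hence $P_p=Q/(1-t^N)$, where $Q$ has nonnegative exponents.

If $Q'$ is a finite subproduct of $Q$, then $Q'/(1-t^N)\leq P_p$ coefficientwise. Therefore $Q'(1)\leq N\sup_i\dim H_i(Y;\F_p)$. Since $f_c(1)\geq2$ for all $c$, the product $Q$ is finite.

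Now take an even $D>p\deg Q+k$. Moves with $b>D$ only involve indices larger than $D$, and we discard them. The remaining moves remove precisely the even factors of $Q$, so all indices they involve are at most $p\deg Q+1\leq D$. Thus they turn $Q$ into $1$ in case \eqref{E:odd}, and into $f_{k-1}$ in case \eqref{E:even}.

Each move consumes one factor of odd index and creates one. In the first case there are therefore no moves. In the second case there is exactly one odd factor at every stage, and the $a_i$ are its successive indices.
\end{proof}

Note that $H_*(Y;\Z)$ has no $p$-torsion if and only if $P_p=P_0$. So it is torsion free in case \eqref{E:odd}, and also in case \eqref{E:even} with $k=2$.

\begin{lem}\label{L:noprim}
In case \eqref{E:even}, no nonzero primitive element of even degree $d<k$ lies in the image of a differential $\beta^r$.
\end{lem}

\begin{proof}
Otherwise $H_*(Y;\F_p)$ is nonzero in all degrees $cdp^i$ with $1\leq c\leq p$ and $i\geq0$, by Theorem \ref{T:implications}. These degrees are even, the first is at most $k-2$, and each is at most twice the preceding one. So one of them lies in $[k,2k-4]$, contrary to \eqref{E:gap}.
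\end{proof}

\section{Torsion in the homology of the loop space}\label{S:torsion}

Throughout this section we are in case \eqref{E:even} with $k\geq4$.

\subsection{Case I: the loop space is simply connected}

\begin{prp}\label{P:torsionfree}
If $Y$ is simply connected, then $H_*(Y;\Z)$ is torsion free.
\end{prp}

\begin{proof}
Suppose that $s\geq1$ for some prime $p$. We use $\F_p$-coefficients unless stated otherwise. We have $a_0\geq3$, and hence
\begin{equation}\label{E:b}
b_{i+1}\geq a_{i+1}-1\geq a_i+b_i-1>b_i .
\end{equation}
If $b_0=a_0-1$, then a nonzero class of degree $b_0$ has the lowest possible positive degree. It is therefore primitive and a cycle for all $\beta^r$. As $b_0<k-1$, it becomes a boundary, contrary to Lemma \ref{L:noprim}. So $a_0=2j-1$ and $b_0=2j\leq k-2$ for some $j\geq2$.

The first nonzero reduced $p$-local homology group of $Y$ is then a finite cyclic group, say of order $p^r$, in degree $2j-1$. By the Hurewicz theorem it is carried by a map from the Moore space $M=\Ss^{2j-1}\cup_{p^r}e^{2j}$. Extend this map to a loop map $f\colon\Omega\Sigma M\to Y$. The homology of $\Omega\Sigma M$ is the tensor algebra on primitive classes $y$ and $z$, of degrees $2j-1$ and $2j$, with $\beta^rz=y$. Their images in $H_*(Y)$ are nonzero, and we denote them by the same letters.

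Some multiple of $2j$ lies in $[k,2k-4]$. By \eqref{E:gap}, all nonzero powers of $z$ in $H_*(Y)$ therefore have degree less than $k$. Let $q$ be minimal with
\[
z^q=0\quad\text{in }H_*(Y).
\]
As $z$ is primitive, $q=p^e$ with $e\geq1$. We will reach a contradiction by finding a cohomology class that does not vanish on $z^q$.

\smallskip
\emph{Step 1: we have $e\leq s$, and $b_i=2jp^i$ for $i<e$.}
Let $1\leq i<e$ and assume the formula for smaller indices. Then $a_i=2jp^i-1$. The nonzero class $z^{p^i}$ has degree $2jp^i<k$, so $i<s$. Suppose that $b_i=2jp^i-2$. Then $2b_i>2jp^i$, and all later $b$'s are at least $2b_i$ by \eqref{E:b}. The polynomial $f_{a_0}f_{b_0}\cdots f_{b_{i-1}}$ has degree $2jp^i-1$ and no term of degree $2$. So $Q$ has no term of degree $2jp^i$, which contradicts $z^{p^i}\neq0$.

\smallskip
\emph{Step 2: in degrees up to $\max(2jq-q,\,4j-1)$, the classes $z^i$ and $yz^i$ with $i<q$ form a basis of $H_*(Y)$.}
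These classes are nonzero, since the coproduct of $yz^i$ has the component $y\otimes z^i$. By Step 1 their degrees account for all terms of $f_{a_0}f_{b_0}\cdots f_{b_{e-1}}$. Also $N\geq k\geq2jq$, and $b_e\in\{2jq-2,2jq\}$ if $e<s$. This proves the claim unless $q=p=2$ and $b_1=4j-2$.

In that case the classes of positive degree at most $4j-1$ are $y$, $z$, a class $\xi$ of degree $4j-2$, and $yz$. Since $H_{4j-3}(Y)=0$ and $\xi$ does not survive, we have $\xi=\beta^{r'}(yz)\neq 0$ in $B^{r'}$ for some $r'$. If $r'\leq r$, then the Leibniz rule gives $r'=r$ and $\xi=y^2$, which is primitive. If $r'>r$, then $\xi$ has the lowest positive degree in $B^{r'}$ and is again primitive. Both contradict Lemma \ref{L:noprim}.

\smallskip
By Step 2 we have $H_{4j-2}(Y)=0$, and $H_{4j-1}(Y)$ is spanned by $yz$. The class $yz-zy$ is primitive and $yz$ is not. Therefore
\begin{equation}\label{E:comm}
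y^2=0,\qquad yz=zy\qquad\text{in }H_*(Y).
\end{equation}

\emph{Step 3: comparison with a sphere.}
Put $J=jq/p$, and choose $\zeta\in H^{2J}(Y)$ with $\langle\zeta,z^{q/p}\rangle=1$. Consider the composite
\[
g\colon\Omega\Sigma M\longrightarrow\Omega\Ss^{2j+1}\longrightarrow\Omega\Ss^{2J+1}.
\]
The first map is induced by collapsing the bottom cell of $M$. The second is adjoint to the projection $\Sigma\Omega\Ss^{2j+1}\simeq\bigvee_{i\geq1}\Ss^{2ji+1}\to\Ss^{2J+1}$. Let $\gamma\in H^{2J}(\Omega\Ss^{2J+1})$ be the generator with $\langle g^*\gamma,z^{q/p}\rangle=1$, and let $\gamma_p$ be its $p$-th divided power. Computing in the integral divided power algebra $H^*(\Omega\Ss^{2j+1};\Z)$ gives
\begin{equation}\label{E:unit}
\langle g^*\gamma_p,z^q\rangle=\frac{q!}{p!\,((q/p)!)^p}\not\equiv0\pmod p .
\end{equation}
A word of even degree that contains $y$ contains it at least twice. Such a word is annihilated by $g_*$, and also by $f_*$ because of \eqref{E:comm}. Hence $f^*\zeta=g^*\gamma$.

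\smallskip
\emph{Step 4: the contradiction.}
By Lemma \ref{L:factor} there is a relation $\beta\St^J=\sum\alpha_i\theta_i$ in the Steenrod algebra with $\deg\theta_i>0$ and $\deg\alpha_i>q$. The class $\theta_i\zeta$ has degree $2jq+1-\deg\alpha_i\leq2jq-q$, and $f^*$ is injective in these degrees by Step 2. Moreover $\theta_i\gamma=0$, since $\Sigma\Omega\Ss^{2J+1}$ is a wedge of spheres. So $\theta_i\zeta=0$ for all $i$.

Thus $\zeta$ lifts to a map $\tilde\zeta\colon Y\to E$, where $E$, $\phi$ and $\tilde\gamma$ are as in Lemma \ref{L:secondary}. By that lemma,
\[
f^*\tilde\zeta^*\phi-g^*\tilde\gamma^*\phi=\sum\alpha_i\delta_i,\qquad \delta_i\in H^*(\Omega\Sigma M),
\]
and $\tilde\gamma^*\phi$ is a nonzero multiple of $\gamma_p$. By the Cartan formula the duals of Steenrod operations preserve the length of words. Every word of length $q$ has degree at least $2jq-q$, whereas $\deg\delta_i<2jq-q$. So the right hand side vanishes on $z^q$. Now \eqref{E:unit} gives $\langle\tilde\zeta^*\phi,f_*z^q\rangle\neq0$, although $f_*z^q=0$.
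\end{proof}

\subsection{Case II: the loop space is not simply connected}

\begin{prp}\label{P:pi2}
Suppose that $\pi=\pi_1(Y)=\pi_2(X)$ is nontrivial. Then $\pi\cong\Z_2$, $k=4$ and $\pi_3(X)=0$. Moreover $H_*(Y;\Z[\frac12])$ is torsion free, and $H^*(Y;\F_2)$ agrees in degrees less than $N$ with $\F_2[y]/(y^4)$, where $\deg y=1$.
\end{prp}

\begin{proof}
The abelian group $\pi$ is finite because $k\geq4$. It is cyclic because $\dim H_1(Y;\F_p)\leq1$ for all $p$, by Proposition \ref{P:series}.

The universal cover $\tilde Y$ is the loop space of the $2$-connected cover of $X$. Deck transformations of connected covers of $Y$ are homotopic to the identity. So passing to such a cover does not change homology with coefficients in which its degree is invertible. Passing to a cover whose deck group is a $p$-group multiplies the mod $p$ Betti numbers at most by its degree, since the group ring over $\F_p$ has a filtration with trivial quotients. Hence $\tilde Y$ satisfies our standing assumptions, and Proposition \ref{P:torsionfree} applies to it. In particular $\tilde Y$ is $(k-2)$-connected and $\pi_{k-1}(\tilde Y)\cong\Z$.

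Let $\kappa\in H^{k+1}(K(\pi,2);\Z)$ be the first Postnikov invariant of $X$. Its cohomology suspension $\sigma\kappa\in H^k(B\pi;\Z)$ is the transgression of the fundamental class in the fibration $\tilde Y\to Y\to B\pi$. For each $p$, the quotient of $H^k(B\pi;\F_p)$ by $\sigma\kappa$ injects into $H^k(Y;\F_p)$, which vanishes by \eqref{E:gap}. So $\sigma\kappa$ is a generator, and Lemma \ref{L:EM} gives $\pi\cong\Z_2$ and $k=4$.

It follows that $H_*(Y;\Z[\frac12])\cong H_*(\tilde Y;\Z[\frac12])$ is torsion free. For $p=2$ we get $Q=(1+t)(1+t^2)$. Finally, $H^i(B\Z_2;\F_2)\to H^i(Y;\F_2)$ is injective for $i\leq3$, because $\tilde Y$ is $2$-connected.
\end{proof}

\section{Computing the orbifold cohomology ring}\label{S:ring}

Let $\Orb$ be as in Theorem \ref{T:C}, and put $X=B\Orb$ and $Y=\Omega X$. We call $\Orb$ \emph{exceptional} if it falls under Proposition \ref{P:pi2}. Set $R=\Z[\frac12]$ in this case and $R=\Z$ otherwise. We have shown that $H_*(Y;R)$ is a free $R$-module with Poincar\'e series $P_0$.

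\subsection{Low degrees}

\begin{lem}\label{L:low}
In degrees $\leq2N$, the ring $H^*(X;R)$ agrees with $H^*(\Ss^n;R)$ if $n$ is odd. If $n$ is even, it agrees there with $R[u]/(lu^{m+1})$, where $\deg u=k$ and $l\geq1$.
\end{lem}

\begin{proof}
Let $A=C_*(Y;R)$ be the chain algebra of Moore loops. We use the standard ring isomorphism $H^*:=H^*(X;R)\cong\Ext^*_A(R,R)$, where $\Ext$ is formed in the derived category of differential graded $A$-modules; see for instance \cite{DGI}.

Let $n$ be even, and let $y\in H_{k-1}(A)$ and $x\in H_N(A)$ be generators. Both are primitive: the only possible extra term in the coproduct of $x$ is a multiple of $y\otimes y$, and cocommutativity excludes it because $\deg y$ is odd. So the coproduct of $yx$ has the component $y\otimes x$, and $yx$ generates $H_{N+k-1}(A)$.

Let $C$ be the mapping cone of right multiplication on $A$ by a cycle representing $x$. Then $\Ext^i_A(C,R)$ is $R$ for $i=0,N+1$ and zero otherwise. In degrees less than $2N$, the homology of $C$ consists of two copies of $R$, in degrees $0$ and $k-1$. Let $C\to C'$ be the Postnikov truncation that retains just these two groups, and put $E^i=\Ext^i_A(C',R)$. The fibre of $C\to C'$ has homology only in degrees $\geq2N$. So $E^i\to\Ext^i_A(C,R)$ is bijective for $i<2N$ and injective for $i=2N$. For $0<i\leq2N$ we thus have $E^i=0$, except that $E^{N+1}\cong R$.

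The exact triangle $R[k-1]\to C'\to R$ defines a class $u\in H^k$ and a Gysin sequence
\[
\dots\to E^{i-1}\to H^{i-k}\xrightarrow{\ u\ }H^i\to E^i\to\cdots .
\]
Hence $u\colon H^{i-k}\to H^i$ is bijective for $0<i\leq2N$ with $i\neq N+1,N+2$. Since $n\leq N$, this gives $H^{n-1}=0$ and $H^n=Ru^m\cong R$. As $N+2=n+k$, what remains is the exact sequence
\[
0\to H^{N+1}\to R\to Ru^m\xrightarrow{\ u\ }H^{n+k}\to0 .
\]
The group $H^{n+k}$ is finite. So the middle map is, up to a unit, multiplication by an integer $l\geq1$, and $H^{N+1}=0$.

For odd $n$ the same construction gives $C'\simeq R$. Then $H^i=E^i$, and $N+1=n$.
\end{proof}

\subsection{Periodicity}

\begin{lem}\label{L:periodic}
Let $S$ be one of $\Z$, $\Z[\frac12]$, $\F_2$, and let $v\in H^d(X;S)$ with $d>0$ even. For every prime $p$ that is not invertible in $S$, suppose that no local group contains $\Z_p\times\Z_p$, and that $v$ restricts nontrivially to all subgroups of order $p$ of local groups. Then $v$ restricts to a unit in the Tate cohomology $\hat H^*(\Gamma;S)$ of each local group $\Gamma$. Moreover, $v\colon H^i(X;S)\to H^{i+d}(X;S)$ is surjective for $i\geq n$ and bijective for $i>n$.
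\end{lem}

\begin{proof}
The Sylow subgroups of $\Gamma$ at the primes in question are cyclic or generalized quaternion groups. For these groups, a class of positive even degree that is nonzero on the subgroup of order $p$ is a unit in Tate cohomology \cite[Chapter VI]{Brown}. Represent $v|_\Gamma$ by a map of $S\Gamma$-modules. Its mapping cone has vanishing Tate cohomology over all Sylow subgroups, and hence over $\Gamma$. This proves the first claim.

So $v\colon H^i(\Gamma;S)\to H^{i+d}(\Gamma;S)$ is surjective for $i\geq0$ and bijective for $i>0$. Filter $X$ by the Borel constructions $X_a$ of the equivariant skeleta of $F\Orb$. As a module over $H^*(X;S)$, the group $H^*(X_a,X_{a-1};S)$ is a sum of modules $H^{*-a}(\Gamma;S)$, and $a\leq n$. The second claim follows from the five lemma by induction on $a$.
\end{proof}

\begin{prp}\label{P:ring}
If $n$ is odd, then $\Orb$ is a manifold homeomorphic to $\Ss^n$. If $n$ is even, then $H^*(X;R)\cong R[u]/(lu^{m+1})$, and $u$ satisfies the assumptions of Lemma \ref{L:periodic} with $S=R$.
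\end{prp}

\begin{proof}
Let $n$ be odd, and suppose that a local group contains some $\Z_p$. The fixed space of $\Z_p\subset\SOr(n)$ has codimension $c$ with $0<c\leq n-1=N$. The class $c_c(\Orb)$ restricts to the product of the nonzero weights, which is nonzero in $H^{2c}(\Z_p;\Z)$. But $H^{2c}(X;\Z)=0$ by Lemma \ref{L:low}. So $\Orb$ is a manifold and a homotopy sphere, and the Poincar\'e conjecture applies.

Let $n$ be even. The Chern classes of $\Orb$ have degrees at most $2n\leq2N$, so they are polynomials in $u$. Let $V\neq1$ be an elementary abelian $p$-subgroup of a local group, with $p$ not invertible in $R$. By Venkov's theorem, $H^*(V;\F_p)$ is a finite module over the ring generated by the Chern classes of any faithful representation \cite[Section 2]{Qu}. So it is a finite $\F_p[u]$-module. This forces $V\cong\Z_p$ and $u|_V\neq0$.

Lemma \ref{L:low} describes the ring in degrees up to $n+k\leq2N$, and Lemma \ref{L:periodic} extends the description to all degrees.
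\end{proof}

\section{The singular set}\label{S:singular}

We keep the notation of Section \ref{S:ring} and assume that $n$ is even.

\subsection{Twisted sectors}

For a prime $p$ consider the compact $\SOr(n)$-manifold
\[
I_p=\{(x,g)\in F\Orb\times\SOr(n)\mid gx=x,\ g\text{ has order }p\}.
\]
Its quotient $\Sec_p$ is a non-effective orbifold. Over a chart $U/\Gamma$ of $\Orb$ it has the charts $U^g/C_\Gamma(g)$, where $C_\Gamma(g)$ is the centralizer. Let $Z_p$ be the Borel construction of $I_p$. The group $\F_p^\times$ acts on these spaces by $g\mapsto g^a$. Classes pulled back from $X$ to $Z_p$ keep their names.

A component $Z$ of $Z_p$ is a component of the Borel construction of some fixed set $(F\Orb)^g$, taken with respect to the centralizer of $g$ in $\SOr(n)$. The subgroup $\langle g\rangle\cong\Z_p$ is central and acts trivially. Multiplication with it defines an action $\mu\colon B\Z_p\times Z\to Z$, with orbit map $\iota\colon B\Z_p\to Z$. Dividing the centralizer by it gives a homotopy fibration
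\begin{equation}\label{E:gerbe}
Z\to Z'\to K(\Z_p,2)
\end{equation}
with connecting map $\iota$. Part (a) of the next lemma is due to Duflot \cite{Du}, and the proof is that of Broto and Henn \cite{BH}. Part (b) is standard.

\begin{lem}\label{L:sector}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\tau\in H^{2d}(Z;\F_p)$ satisfy $\iota^*\tau\neq0$, and let $0\neq h\in H^*(Z;\F_p)$. Then $\mu^*(\tau h)$ has a nonzero component in $H^{\geq2d}(B\Z_p)\otimes H^*(Z)$. In particular, $\tau$ is not a zero divisor.
\item If no local group contains $\Z_p\times\Z_p$, then $H^i(X;\F_p)\to H^i(Z_p;\F_p)^{\F_p^\times}$ is bijective for large $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Order the components by their degree in $H^*(B\Z_p)$. The leading component of $\mu^*\tau$ is $\iota^*\tau\otimes1$, which is not a zero divisor. Also $\mu^*h\neq0$. So the product of the two leading components is nonzero.

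(b) The right hand side is the equivariant cohomology of $I_p/\F_p^\times$. Over an orbit $\SOr(n)/\Gamma$ the map becomes
\[
H^i(\Gamma;\F_p)\to\prod_C H^i(N_\Gamma(C);\F_p),
\]
where $C$ runs through the subgroups of order $p$ up to conjugacy. This is bijective for $i>0$ by \cite[Corollary X.7.4]{Brown}. Now use induction over the equivariant cells.
\end{proof}

\subsection{The degree of the generator}

For $m=1$ the following also results from the theorem of Lange and Radeschi that a compact $(n-2)$-connected orbifold of even dimension $n\geq6$ is a manifold \cite{LR}. For leaf spaces of Riemannian foliations of spheres, the corresponding statement is due to Lytchak and Wilking \cite{LW}.

\begin{prp}\label{P:degree}
If $\Orb$ is Besse, not exceptional and not a manifold, then $k\in\{2,4\}$.
\end{prp}

\begin{proof}
Let $p$ be the smallest prime dividing the order of some local group. Let $\Sec$ be a component of $\Sec_p$, with Borel construction $Z$ and stabilizer $W\subset\F_p^\times$.

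We first show that $|W|\leq2$. If $a\in W$ fixes a point of $|\Sec|$, then $g$ and $g^a$ are conjugate in a local group $\Gamma$. The order of $a$ then divides both $|\Gamma|$ and $p-1$, so $a=1$ by the choice of $p$. Thus $W$ acts freely on $|\Sec|$.

The sets $U^g$ are totally geodesic and of even dimension. The map of unit tangent bundles induced by $\Sec\to\Orb$ has finite fibres and commutes with the geodesic flows. So $|\Sec|$ is a point or an even-dimensional Besse orbifold. Apply Theorem \ref{T:ALR} to its universal cover and take invariants of the deck group, which acts on the generator by signs. This shows that $H^*(|\Sec|;\QQ)=H^*(Z;\QQ)$ is generated by at most one element, of even degree. By the Lefschetz fixed point theorem, no nontrivial element of $W$ acts trivially on this ring. Hence $|W|\leq2$.

From now on we use $\F_p$-coefficients. By Proposition \ref{P:ring}, the ring $H^*(X)$ is concentrated in degrees congruent to $0$ or $-1$ modulo $k$, and $\iota^*u\neq0$. By Lemma \ref{L:sector}(b) the same restriction on degrees holds for $H^*(Z)^W$ in large degrees. It then holds in all degrees, because $u$ is not a zero divisor.

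Write $k=2dp^\nu$ with $p\nmid d$, and put $k'=2p^\nu$. Let $t$ generate $H^2(B\Z_p)$. As $\mu$ is an action, the coproduct of $H^*(B\Z_p)$ maps the image of $\iota^*$ into $H^*(B\Z_p)\otimes\operatorname{im}\iota^*$. This image contains $t^{dp^\nu}$, whose coproduct has the component $d\,t^{(d-1)p^\nu}\otimes t^{p^\nu}$. So there is a class $\tau\in H^{k'}(Z)$ with $\iota^*\tau=t^{p^\nu}$.

If $W$ is trivial, it follows that $k=k'$. If $W=\{\pm1\}$, then $p$ is odd and $-1$ changes the sign of $t^{p^\nu}$. We may then take $\tau$ to be anti-invariant. Multiplication by $\tau$ embeds the anti-invariant classes into the invariant ones. Applied to $\tau$ itself, this gives $k\mid2k'$. In both cases $k\in\{k',2k'\}$, and $H^*(Z)$ is concentrated in degrees congruent to $0$ or $-1$ modulo $k'$. For $\nu=0$ we are done.

Let $\nu\geq1$, so that $k'\geq4$. Then $H^i(Z;\Z_{(p)})=0$ for $0<i\leq k'-2$ and for $i=k'+1$. The group $H^{k'-1}(Z;\Z_{(p)})$ is torsion free and rationally trivial, so it vanishes as well. Hence $\tau$ lifts to a class in $H^{k'}(Z;\Z_{(p)})$, and this lift is transgressive in \eqref{E:gerbe}. By naturality, the suspension of its transgression is its image under $\iota^*$, which generates $H^{k'}(B\Z_p;\Z)$. Lemma \ref{L:EM} gives $p=2$ and $k'=4$. Then $W$ is trivial and $k=4$.
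\end{proof}

\subsection{Local groups in the exceptional case}

\begin{prp}\label{P:klein}
If $\Orb$ is exceptional, then some local group contains $\Z_2\times\Z_2$.
\end{prp}

\begin{proof}
We use $\F_2$-coefficients. Here $N=n+2\geq6$.

\smallskip
\emph{Step 1: low degrees.}
By Proposition \ref{P:pi2}, the algebra $H_*(Y)$ is exterior on generators of degrees $1$ and $2$, in degrees less than $N$. Consider the multiplicative spectral sequence
\[
\Ext_{H_*(Y)}(\F_2,\F_2)\Rightarrow H^*(X).
\]
In total degrees $\leq N$ it starts with a polynomial algebra on generators of bidegrees $(1,1)$ and $(1,2)$. These are permanent cycles for degree reasons. Also, $X\to K(\Z_2,2)$ is injective on cohomology in degrees $\leq 4$. It follows that
\[
H^*(X)=\F_2[v,w]\ \text{ in degrees }\leq n+2,\qquad \deg v=2,\quad w=Sq^1v .
\]
Since $Sq^1Sq^2w=w^2\neq0$, we have $Sq^2w=vw$.

The Stiefel--Whitney classes of $\Orb$ are polynomials in $v$ and $w$. On a subgroup $\Z_2$ of a local group one of them, of positive degree, is nonzero, while $w=Sq^1v$ vanishes. So $v$ restricts nontrivially to every such subgroup.

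Assume now that no local group contains $\Z_2\times\Z_2$. By Lemma \ref{L:periodic}, the ring $H^*(X)$ is generated by $v$ and $w$. Moreover $H^*(X)[v^{-1}]$ has rank
\[
\rho=\dim H^{n+1}(X)+\dim H^{n+2}(X)\geq3
\]
over $\F_2[v^{\pm1}]$. Put $Z=Z_2$. By Lemma \ref{L:sector}, $H^*(Z)$ is a free $\F_2[v]$-module of rank $\rho$, and $H^*(Z)[v^{-1}]=H^*(X)[v^{-1}]$.

\smallskip
\emph{Step 2: the ring $H^*(Z)$.}
Write $H^*(B\Z_2\times Z)=H^*(Z)[s]$, and define $\alpha\in H^1(Z)$ by $\mu^*v=s^2+s\alpha+v$. Associativity of the action gives $\mu^*\alpha=\alpha$. Applying $Sq^1$ to $\mu^*v$ gives $\mu^*w=s^2\alpha+s\alpha^2+w$. Comparing the coefficients of $s^2$ in $Sq^2\mu^*w=\mu^*v\cdot\mu^*w$, we find
\[
w=\alpha c,\qquad\text{where }c=v+\alpha^2 .
\]
So the powers of $\alpha$ span $H^*(Z)[v^{-1}]$ over $\F_2[v^{\pm1}]$, and at least $\rho$ of them are nonzero. By Lemma \ref{L:sector}(a) no nonzero power of $\alpha$ is divisible by $v$, since $\mu^*\alpha^i$ does not involve $s$. As $H^*(Z)/(v)$ has dimension $\rho$, we conclude that
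\[
H^*(Z)=\F_2[\alpha,c]/(\alpha^\rho),\qquad Sq^1c=\alpha c .
\]

\emph{Step 3: an $\Or(2)$-bundle.}
Let $\Z^\alpha$ be the integers twisted by $\alpha$. The associated Bockstein on $H^*(Z)$ is $\beta_\alpha=Sq^1+\alpha$. We have
\[
\beta_\alpha c=0,\qquad\beta_\alpha(\alpha^2)=\alpha^3,\qquad\beta_\alpha(\alpha c)=\alpha^2c\neq0 .
\]
So the cohomology of $\beta_\alpha$ vanishes in degree $3$, and $H^3(Z;\Z^\alpha)$ has no element of order $4$. The integral Bockstein of $c$ is annihilated by $2$ and divisible by $2$, and is therefore zero. Hence $c$ lifts to $H^2(Z;\Z^\alpha)$.

By the twisted exponential sequence, this group classifies the principal $\Or(2)$-orbibundles over $\Sec_2$ with orientation system $\Z^\alpha$. We obtain such a bundle $\mathcal E\to\Sec_2$ with Stiefel--Whitney classes $\alpha$ and $c$. The Gysin sequence shows that the associated circle bundle has orbifold cohomology $\F_2[\alpha]/(\alpha^\rho)$. A second Gysin sequence shows that its double cover $\mathcal E$ has the orbifold cohomology of $\Ss^{\rho-1}$.

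\smallskip
\emph{Step 4: Smith theory.}
By assumption, $g$ is the only involution in a local group $C_\Gamma(g)$ of $\Sec_2$. Since $\iota^*c=s^2$, it is sent to $-1$ by the homomorphism $C_\Gamma(g)\to\Or(2)$ that defines $\mathcal E$. So the kernels of these homomorphisms have odd order, and their images contain no reflections.

The kernels are the local groups of $\mathcal E$. Hence $|\mathcal E|$ is a compact, finite-dimensional mod $2$ cohomology sphere. The images are, up to conjugacy, the isotropy groups of the action of $\Or(2)$ on $|\mathcal E|$.

Let $C\subset\SOr(2)$ be the largest finite $2$-group with a fixed point in $|\mathcal E|$. Let $D\subset\Or(2)$ be a dihedral group of order $4|C|$. Then $D/C\cong\Z_2\times\Z_2$ acts freely on the nonempty set $|\mathcal E|^C$. By Smith's theorems this set is a mod $2$ cohomology sphere, and $\Z_2\times\Z_2$ cannot act freely on such a space \cite[Sections III.7 and III.8]{Bre}. This is a contradiction.
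\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:C}]
Combine Propositions \ref{P:pi2}, \ref{P:ring} and \ref{P:klein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Theorem \ref{T:C} applies, by Theorem \ref{T:ALR}(a). If $\Orb$ is a manifold, then (i) holds by Theorem \ref{T:BSM}. If $\Orb$ is exceptional, then (iii) holds.

In the remaining case $n$ is even and $H^*_\orb(\Orb;\Z)\cong\Z[u]/(lu^{m+1})$. By Proposition \ref{P:degree} we have $k\in\{2,4\}$. By Lemma \ref{L:periodic}, the class $u$ is a unit in $\hat H^*(\Gamma;\Z)$ for each local group $\Gamma$. So $\Gamma$ has $k$-periodic cohomology, and $u^{m+1}|_\Gamma$ has order $|\Gamma|$. Hence $|\Gamma|$ divides $l$, and in particular $l\geq2$. This is (ii).

Cases (ii) and (iii) exclude each other, since $H^3_\orb(\Orb;\Z)$ is zero in the first and $\Z_2$ in the second.
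\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Write $\Orb=\tilde\Orb/\Gamma$, where $\tilde\Orb$ is the universal cover and $\Gamma$ is finite. If $\tilde\Orb$ is a manifold and a homotopy sphere, take $\Sigma=\tilde\Orb$ and $G=\Gamma$. Otherwise, since $4\nmid n$, Theorem \ref{T:A} gives $n=2m$ and $H^*_\orb(\tilde\Orb;\Z)\cong\Z[u]/(lu^{m+1})$ with $\deg u=2$ and $l\geq1$.

Let $\Sigma\to\tilde\Orb$ be the principal circle orbibundle with Euler class $u$. A local group acts on the fibre through the character given by the restriction of $u$. This character is nontrivial on all subgroups of prime order by Proposition \ref{P:ring}, so it is faithful. Hence $\Sigma$ is a manifold. It is simply connected, because $u\colon\pi_2^\orb(\tilde\Orb)\to\Z$ is an isomorphism. By the Gysin sequence it has the integral cohomology of $\Ss^{n+1}$. So it is homeomorphic to $\Ss^{n+1}$.

Each $\gamma\in\Gamma$ satisfies $\gamma^*u=\varepsilon(\gamma)u$ with $\varepsilon(\gamma)=\pm1$. By averaging the curvature form, we find a connection on $\Sigma$ whose curvature $\omega$ satisfies $\gamma^*\omega=\varepsilon(\gamma)\omega$. Give $\Sigma$ the associated connection metric, so that $\Sigma/\Ss^1$ is isometric to $\tilde\Orb$.

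Over a simply connected orbifold, a circle bundle with connection is determined by its curvature. So each $\gamma$ lifts to a diffeomorphism of $\Sigma$ that preserves the horizontal distribution and conjugates the circle action by $z\mapsto z^{\varepsilon(\gamma)}$. The lift is an isometry and is unique up to the circle action. All these lifts form a compact group $G$ with identity component $\Ss^1$ and $G/\Ss^1\cong\Gamma$. Its isotropy groups are finite, and $\Sigma/G=\Orb$.
\end{proof}

\section{A question}\label{S:question}

By Theorem \ref{T:A}, the following are equivalent for a simply connected Besse orbifold:
\begin{itemize}
\item its integral cohomology ring is singly generated;
\item its second homotopy group is not $\Z_2$;
\item none of its local groups contains $\Z_2\times\Z_2$.
\end{itemize}
So \cite[Conjecture 1.2]{ALR} is equivalent to a negative answer to the following question.

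\begin{qst}
Is there a simply connected Besse orbifold with $\pi_2^\orb\cong\Z_2$?
\end{qst}

The growth of the loop space homology cannot decide this. For each $m\geq1$, Oliver \cite{Ol} constructed a smooth almost free action of $\SOr(3)$ on $\Ss^{4m+3}$ with principal orbit $\mathbb{RP}^3$; see also the introduction of \cite{LW}. The quotient $\Orb$ is a compact simply connected $4m$-orbifold with $\pi_2^\orb(\Orb)\cong\Z_2$. The fibration $\Omega\Ss^{4m+3}\to\Omega B\Orb\to\SOr(3)$ shows that it satisfies the assumptions of Theorem \ref{T:C}.

\appendix
\section{Computations with cohomology operations}\label{APP}

Coefficients are in $\F_p$ unless stated otherwise. For $p=2$ we put $\beta=Sq^1$ and $\St^i=Sq^{2i}$.

\begin{lem}\label{L:factor}
Let $j\geq2$, let $q>1$ be a power of $p$, and put $J=jq/p$. Then $\beta\St^J=\sum\alpha_i\theta_i$ for Steenrod operations with $\deg\theta_i>0$ and $\deg\alpha_i>q$.
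\end{lem}

\begin{proof}
The Steenrod algebra is generated by $\beta$ and the $\St^{p^i}$. We claim that $\beta\St^J$ lies in the left ideal generated by $\beta$ and the $\St^{p^i}$ with $p^i<J$. If $J$ is not a power of $p$, this holds for degree reasons. Otherwise $p\mid J$, and it follows from the Adem relation $\beta\St^J=\St^J\beta-\St^1\beta\St^{J-1}$.

The coefficient of $\beta$ has degree $2(p-1)J\geq jq>q$. If $p^i<J$, then $J-p^i\geq q/p$. For $p^i\leq q/p$ this holds since $j\geq2$, and otherwise since both numbers are multiples of $q/p$. So the coefficient of $\St^{p^i}$ has degree $2(p-1)(J-p^i)+1>q$.
\end{proof}

The next lemma describes Zabrodsky's operation \cite{Za} in the form that we need.

\begin{lem}\label{L:secondary}
Let $\beta\St^J=\sum\alpha_i\theta_i$ with $\deg\theta_i>0$. Let $E\to K(\Z_p,2J)$ be the principal fibration classified by the $\theta_i$. There is a class $\phi\in H^{2Jp}(E)$ with the following properties.
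\begin{enumerate}[label=\textup{(\alph*)}]
\item If two maps $T\to E$ lift the same class in $H^{2J}(T)$, then the two pullbacks of $\phi$ differ by an element of $\sum\alpha_iH^*(T)$.
\item The generator $\gamma\in H^{2J}(\Omega\Ss^{2J+1})$ has a lift $\tilde\gamma\colon\Omega\Ss^{2J+1}\to E$ with $\tilde\gamma^*\phi\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ and $L_0$ be the principal fibrations over $K(\Z_p,2J+1)$ classified by the $\theta_i$ and by $\beta\St^J$, respectively. Then $E=\Omega L$. The relation gives a map of principal fibrations $L\to L_0$, which is $\sum\pm\alpha_i$ on the fibres.

On a class $x$ of degree $2J$ we have $\beta\St^Jx=\beta(x^p)=0$. So $\Omega L_0\simeq K(\Z_p,2J)\times K(\Z_p,2Jp)$ as principal fibrations. Let $\phi$ be the pullback to $E$ of the fundamental class $\phi_0$ of the second factor. Two lifts of one class differ by the principal action, and this gives (a).

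For (b), lift the generator to a map $\Ss^{2J+1}\to L$ and let $\tilde\gamma$ be its loop map. In the Serre spectral sequence of the path fibration over $L_0$, the fundamental class $x\in H^{2J}(\Omega L_0)$ transgresses to the fundamental class $x'\in H^{2J+1}(L_0)$. The class $x'\otimes x^{p-1}$ survives until it is mapped to $\pm\beta\St^Jx'$. For odd $p$ this is Kudo's transgression theorem \cite{Ku}, and for $p=2$ it is the Leibniz rule.

Since $\beta\St^Jx'=0$ in $L_0$, the class $x'\otimes x^{p-1}$ is a permanent cycle and hence a boundary. As $L_0$ is $2J$-connected, it equals $d_{2J+1}\psi$ for some $\psi\in H^{2Jp}(\Omega L_0)$. Its image in the spectral sequence over $\Ss^{2J+1}$ is nonzero, because $\gamma^{p-1}\neq0$. So $\psi$ pulls back nontrivially to $\Omega\Ss^{2J+1}$.

Now $\psi$ is the sum of a multiple of $\phi_0$ and a class from $K(\Z_p,2J)$. The latter pulls back to a multiple of $\gamma^p=0$, since Steenrod operations of positive degree vanish on $\gamma$. Hence $\tilde\gamma^*\phi\neq0$.
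\end{proof}

\begin{lem}\label{L:EM}
Let $\pi\neq0$ be a finite cyclic group and $d\geq2$. Suppose that the cohomology suspension of some $\kappa\in H^{2d+1}(K(\pi,2);\Z)$ generates $H^{2d}(B\pi;\Z)$. Then $\pi\cong\Z_2$ and $d=2$.
\end{lem}

\begin{proof}
Let $t$ generate $H^2(B\pi;\Z)$. Suspensions are primitive, so $t^d$ is primitive. Thus $|\pi|$ divides $\binom di$ for $0<i<d$. It follows that $|\pi|$ is a prime $p$ and $d=p^s$ with $s\geq1$.

Let $x\in H^2(K(\Z_p,2))$ be the fundamental class. Put $x_0=\beta x$ and $x_{i+1}=\St^{p^i}x_i$, so that $\deg x_i=2p^i+1$. By the computations of Cartan and Serre, $H^*(K(\Z_p,2))$ is the free graded commutative algebra on $x$, the $x_i$ and, for odd $p$, the $\beta x_i$ with $i\geq1$. For $p=2$ it is polynomial, and $\beta x_i=x_{i-1}^2$ for $i\geq1$.

The suspension annihilates decomposables. So the reduction of $\kappa$ is a nonzero multiple of $x_s+h$, with $h$ decomposable. As $\kappa$ is integral, $\beta x_s=-\beta h$. For odd $p$ this is impossible, because $\beta h$ is decomposable. For $p=2$, the class $\beta h$ lies in the ideal generated by $x_0$ and by the products of three generators. This ideal contains $x_{s-1}^2$ only if $s=1$.
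\end{proof}

\end{document}
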